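\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\SL}{\operatorname{SL}(2,\R)}
\newcommand{\carea}{c_{\mathrm{area}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The second Kontsevich--Zorich exponent in large genus]
{A lower bound for the second exponent \\ of the Kontsevich--Zorich cocycle \\ in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the second Kontsevich--Zorich exponent of every $\SL$-invariant ergodic
probability measure in genus $g$ is at least $1/5-2/(g-1)$. The Eskin--Kontsevich--Zorich
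formula gives the asymptotic constant $1/6$. We also exhibit measures of arbitrarily large
genus whose non-trivial positive exponents are all equal to $2/9$, or all equal to $1/4$.
Hence the value $1/2$, predicted by Kontsevich and Zorich for generic surfaces, is not an
asymptotic lower bound. The optimal constant is $1/4$ for differentials with simple zeros and
$2/9$ for differentials with zeros of order at most two. For arbitrary zeros we do not
determine it, but we show that it lies between $1/5$ and $2/9$.
\end{abstract}

\maketitle

\section{Introduction}

M.~Kontsevich and A.~Zorich conjectured that, as the genus grows, the second Lyapunov exponent
of the Hodge bundle tends to $1$ on hyperelliptic components of strata of abelian differentials
and to $1/2$ on all other components (see \cite{Z}). The hyperelliptic case was proved in
\cite{EKMZ}. In this paper we ask how small the second exponent can be, in large genus, for an
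\emph{arbitrary} $\SL$-invariant measure. The value $1/2$ corresponds to square root
cancellation in ergodic integrals, so by analogy with the Alon--Boppana theorem for regular
graphs one might expect it to be a universal asymptotic lower bound. We show that it is not,
and we locate the optimal constant in an interval of length $1/45$.

Let $\cH(m_1,\dots,m_n)$ be the stratum of unit area abelian differentials on Riemann surfaces
of genus $g\geq2$ with zeros of orders $m_i\geq1$. The group $\SL$ acts on it. We denote by
$g_t=\operatorname{diag}(e^t,e^{-t})$ the Teichm\"uller flow and by $r_\theta$ the rotations.
The Kontsevich--Zorich cocycle is the parallel transport of cohomology classes along the
Teichm\"uller flow. For any $\SL$-invariant ergodic probability measure $\mu$, its Lyapunov
exponents are $\pm\lambda^\mu_1,\dots,\pm\lambda^\mu_g$, with
$$
1=\lambda_1^\mu\geq\lambda^\mu_2\geq\dots\geq\lambda_g^\mu\geq0\,.
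$$
The second exponent governs the deviation of ergodic averages of translation flows
\cite{F1}, \cite{Z}. By a theorem of J.~Chaika and A.~Eskin \cite{CE}, every translation
surface has, in almost every direction, the exponents of some such measure. Bounds valid for
all $\mu$ therefore apply to every individual surface, in particular to unfoldings of rational
polygons.

In small genus the second exponent can vanish. By work of M.~M\"oller \cite{Mo}, D.~Aulicino
\cite{Au} and D.~Aulicino and C.~Norton \cite{AN}, this happens only for two closed orbits, of
genus $3$ and $4$. In large genus, the best general estimate known to us comes from the formula
of A.~Eskin, M.~Kontsevich and A.~Zorich for the sum of the exponents \cite{EKZ2}, recalled in
\eqref{eq:EKZ} below. Since $\lambda^\mu_2$ is at least the mean of
$\lambda^\mu_2,\dots,\lambda^\mu_g$, that formula implies
\begin{equation}
\label{eq:sixth}
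\lambda_2^\mu\geq \frac16-\frac1{g-1}\,.
\end{equation}
Our main result is the following.

\begin{theorem}
\label{thm:main}
For every $\SL$-invariant ergodic probability measure $\mu$ on a stratum of genus $g\geq2$,
$$
\lambda^\mu_2\geq\frac15-\frac{2}{g-1}\,.
$$
In addition, for every $\sigma\in[0,1/5)$, at least $(1/5-\sigma)(g-1)/4$ of the exponents
$\lambda^\mu_1,\dots,\lambda^\mu_g$ are greater than $\sigma$.
\end{theorem}

The estimate improves on strata with few zeros, which are those where the sum formula alone
gives the weakest bound.

\begin{theorem}
\label{thm:few}
Let $\mu$ be as above, on a stratum with $n$ zeros. If $\lambda^\mu_2\leq1/2$, then
$$
\lambda_2^\mu\,(1-\lambda_2^\mu)\geq\frac16-\frac{n+24}{24(g-1)}\,.
$$
In particular, along any sequence of measures with $g\to\infty$ and $n=o(g)$,
$$
\liminf\lambda_2^\mu\geq\frac{3-\sqrt3}{6}=0.2113\ldots
$$
\end{theorem}

In the opposite direction we prove:

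\begin{theorem}
\label{thm:examples}
$(a)$ For every $g\geq7$ with $g\equiv1 \pmod 6$, the stratum $\cH(2,\dots,2)$ of genus $g$
carries an $\SL$-invariant ergodic probability measure $\mu$ such that
$$
\lambda_2^\mu=\dots=\lambda_g^\mu=2/9\,.
$$
$(b)$ For every odd $g\geq3$, the principal stratum $\cH(1,\dots,1)$ of genus $g$ carries such
a measure with $\lambda_2^\mu=\dots=\lambda_g^\mu=1/4$.
\end{theorem}

\begin{corollary}
\label{cor:constants}
For $m\in\{1,2,\dots,\infty\}$, let
$$
\ell_m:=\liminf_{g\to\infty}\ \inf_\mu\ \lambda_2^\mu\,,
$$
where $\mu$ ranges over the $\SL$-invariant ergodic probability measures on strata of genus $g$
whose zeros all have order at most $m$. Then
$$
\ell_1=\frac14\,,\qquad \ell_2=\frac29\,,\qquad
\frac15\leq\ell_m\leq\frac29\quad\text{for }3\leq m\leq\infty\,.
$$
\end{corollary}

The question is thus answered exactly for zeros of order at most two, but not in general. We
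expect that $\ell_\infty=2/9$ and we have not been able to prove it (see
Remark~\ref{rem:limit}).

Theorems~\ref{thm:main} and~\ref{thm:few} follow from an inequality of Riemann--Roch type for
the partial sums
$$
S_k:=\lambda_1^\mu+\dots+\lambda_k^\mu\,,\qquad 1\leq k\leq g\,.
$$
Let $x_1,\dots,x_n$ be the zeros of a differential $(X,\omega)\in\cH(m_1,\dots,m_n)$ and let
$p_i:=m_i+1$, so that the cone angle at $x_i$ is $2\pi p_i$. Let $K$ be the canonical class of
$X$.

\begin{definition}
An \emph{admissible divisor} on the stratum is a divisor $D=\sum k_ix_i$, where the integers
$k_i$ satisfy $0\leq k_i\leq m_i$ and $k_i=k_j$ whenever $m_i=m_j$. Its \emph{degree} $d$ and
its \emph{weight} $W$ are
$$
d:=\sum_{i=1}^nk_i\,,\qquad
W:=\sum_{i=1}^n\sum_{j=1}^{k_i}\frac j{p_i}=\sum_{i=1}^n\frac{k_i(k_i+1)}{2p_i}\,.
$$
\end{definition}

\begin{theorem}
\label{thm:RR}
Let $\mu$ be an $\SL$-invariant ergodic probability measure on a stratum and let $D$ be an
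admissible divisor. The dimensions $a:=h^0(X,K-D)$ and $b:=h^0(X,D)$ are constant $\mu$-almost
everywhere, they belong to $\{1,\dots,g\}$, and
\begin{equation}
\label{eq:RR}
S_a+S_b\geq S_g+b-W\,.
\end{equation}
\end{theorem}

The closest earlier results are those of F.~Yu and K.~Zuo \cite{YZ}, who filtered the Hodge
bundle of a Teichm\"uller curve by orders of vanishing at the zeros and found the weights
$j/p_i$, and of A.~Eskin, M.~Kontsevich, M.~M\"oller and A.~Zorich \cite{EKMZ}, who proved Yu's
conjecture \cite{Yu} that partial sums of exponents dominate degrees of holomorphic subbundles
(see also \cite{DD}). The subbundle $H^0(K-D)$ gives the bound we need when $b=1$. However, an
invariant measure may be supported on a locus where $b$ is large, and then that bound
deteriorates. Inequality \eqref{eq:RR} shows that the loss is compensated by the second
subbundle $H^0(D)\,\omega$. We treat the two together by means of the determinant of cohomology
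\cite{KM}, written as an explicit holomorphic tensor on each Teichm\"uller disk. The inequality
then follows from subharmonicity, as in M.~Herman's method \cite{He}, and from the formula of
Kontsevich and Forni for spherical averages of the norm of a Lagrangian polyvector. The proof of
Theorem~\ref{thm:RR} uses no algebraic structure on the support of the measure.

The measures in Theorem~\ref{thm:examples} come from cyclic covers of tori. The exponents of
cyclic covers of the pillowcase were computed in \cite{EKZ1}, and Siegel--Veech constants of
cyclic covers of generic translation surfaces are studied in \cite{ACMSS}. We include the short
computation needed in our case.

\smallskip
The plan of the paper is the following. Section~\ref{sec:sums} collects the known results that
we use. In Section~\ref{sec:tensor} we construct the tensor and estimate its norm.
Section~\ref{sec:lower} contains the proofs of Theorems~\ref{thm:RR}, \ref{thm:main}
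and~\ref{thm:few}. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:examples} and
Corollary~\ref{cor:constants}.

\section{Sums of exponents}
\label{sec:sums}

Throughout, $\mu$ is an $\SL$-invariant ergodic probability measure on $\cH(m_1,\dots,m_n)$. We
often write $X$ for the pair $(X,\omega)$.

For $c\in H^1(X,\R)$, let $\ast c$ be the real class such that $c+i\ast c\in H^{1,0}(X)$. The
Hodge inner product is $\langle c,c'\rangle:=\int_X c\wedge\ast c'$. We extend it to a Hermitian
product on $H^1(X,\C)$ and on its exterior and tensor powers, and we denote all these norms by
$\Vert\cdot\Vert_X$. A holomorphic form $\xi$ satisfies
$\Vert\xi\Vert_X^2=i\int_X\xi\wedge\bar\xi$.

Let $A_t(X)$ be the identity map of $H^1(X,\C)$, viewed as a map from the norm
$\Vert\cdot\Vert_X$ to the norm $\Vert\cdot\Vert_{g_tX}$. Its norm is at most $e^{t}$ for
$t\geq0$ (see \cite{F1}, \S2). Since it is symplectic, it has the same singular values as its
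inverse. By Oseledec's theorem and dominated convergence, for $1\leq k\leq g$,
\begin{equation}
\label{eq:Oseledec}
\lim_{t\to+\infty}\frac1t\int\log\Vert\wedge^kA_t(X)^{-1}\Vert\,d\mu(X)=S_k\,.
\end{equation}

A \emph{Lagrangian polyvector} is a product $\mathbf c=c_1\wedge\dots\wedge c_g$, where
$c_1,\dots,c_g$ is a basis of a Lagrangian subspace of $H^1(X,\R)$. Let
$$
L_t(X):=\frac1{2\pi}\int_0^{2\pi}
\log\frac{\Vert\mathbf c\Vert_{g_tr_\theta X}}{\Vert\mathbf c\Vert_X}\,d\theta\,.
$$

\begin{lemma}[Kontsevich, Forni]
\label{lem:KF}
The function $L_t$ does not depend on the Lagrangian polyvector $\mathbf c$, and
$\int L_t\,d\mu=S_g\log\cosh t$.
\end{lemma}

\begin{proof}
By \cite{F2}, Lemma~2, Remark~1 and Corollary~1 (see also \cite{K}, \cite{F1}), there is a
bounded rotation invariant function $\Phi_g$ on the stratum, with $\int\Phi_g\,d\mu=S_g$, such
that $\partial_tL_t(X)$ is $\tanh t$ times the mean of $\Phi_g$ over the ball of radius $t$
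about $X$ in its Teichm\"uller disk. Integrate with respect to the invariant measure $\mu$, then
with respect to $t$.
\end{proof}

The area Siegel--Veech constant $\carea(\mu)\geq0$ is defined by the property that the total
area of the maximal cylinders of circumference at most $R$ has $\mu$-mean equal to
$\pi R^2\carea(\mu)$, for all $R>0$. For the Haar measure on flat tori it is equal to $3/\pi^2$.
The Eskin--Kontsevich--Zorich formula (\cite{EKZ2}, Theorem~1) reads
\begin{equation}
\label{eq:EKZ}
S_g=\kappa+\frac{\pi^2}3\,\carea(\mu)\,,\qquad\text{where}\quad
\kappa:=\frac1{12}\sum_{i=1}^n\Big(p_i-\frac1{p_i}\Big)\,.
\end{equation}
Its hypotheses hold for every $\mu$ by \cite{EMi} and \cite{AMY}. Since $p_i-1/p_i\geq m_i$, it
implies \eqref{eq:sixth}.

Finally, let $\operatorname{sys}(X)$ be the length of the shortest saddle connection of $X$ and
let
$$
\epsilon(X):=\min\{1,\operatorname{sys}(X)/4\}\,.
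$$
By the Siegel--Veech formula \cite{V}, \cite{EMa}, the set $\{\operatorname{sys}<s\}$ has
$\mu$-measure $O(s^2)$. Therefore
\begin{equation}
\label{eq:integrable}
\log\epsilon\in L^1(\mu)\,.
\end{equation}

\section{The Riemann--Roch tensor}
\label{sec:tensor}

Fix an admissible divisor $D$. Let $(X,\omega)$ be a differential of any area with zeros of
orders $m_1,\dots,m_n$, and let $\mathbf c=c_1\wedge\dots\wedge c_g$ be a Lagrangian polyvector.
Set
$$
a:=h^0(X,K-D)\,,\qquad b:=h^0(X,D)\,,\qquad r:=b-1\,.
$$
Since $0\leq D\leq\operatorname{div}(\omega)$, we have $1\leq a,b\leq g$, and $f\omega$ is
holomorphic for every $f\in H^0(X,D)$. By the Riemann--Roch theorem,
\begin{equation}
\label{eq:dimensions}
g-a=d-r\,.
\end{equation}

At each zero $x_i$ choose a local coordinate $u_i$ such that $\omega=d(u_i^{p_i})$ and
$u_i(x_i)=0$. It is unique up to a root of unity, and $|u_i|^{p_i}$ is the flat distance to
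$x_i$. We index the coordinates of $\C^d$ by the pairs $(i,j)$ with $1\leq j\leq k_i$, and we
write $y\cdot y'$ for the standard bilinear pairing on $\C^d$. Define the jet map
$$
J:H^{1,0}(X)\to\C^d\,,\qquad J\xi:=(\xi_{ij})\,,\quad\text{where }\
\xi=\sum_{j\geq1}\xi_{ij}\,u_i^{j-1}du_i\,.
$$
Its kernel is $H^0(X,K-D)$. The \emph{polar vector} of a function $f\in H^0(X,D)$ is the vector
$y\in\C^d$ such that $f-\sum_jy_{ij}u_i^{-j}$ is holomorphic at $x_i$ for all $i$. Polar vectors
form a subspace of dimension $r$. By the residue theorem, $y\cdot J\xi=0$ for every polar vector
$y$ and every $\xi\in H^{1,0}(X)$. Hence, by \eqref{eq:dimensions}, this subspace is exactly the
annihilator of the image of $J$.

Choose a basis $1,f_1,\dots,f_r$ of $H^0(X,D)$, let $y_1,\dots,y_r$ be the polar vectors of
$f_1,\dots,f_r$, and complete them to a basis $y_1,\dots,y_d$ of $\C^d$. Choose a basis
$\xi_1,\dots,\xi_g$ of $H^{1,0}(X)$ such that $\xi_1,\dots,\xi_a$ span the kernel of $J$. Let
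$$
\Delta:=\frac{\det\big(y_{r+k}\cdot J\xi_{a+l}\big)_{1\leq k,l\leq d-r}}
{\det(y_1,\dots,y_d)\ \det\big(\int_Xc_k\wedge\xi_l\big)_{1\leq k,l\leq g}}\,,
$$
with the convention that an empty determinant is $1$.

\begin{definition}
The \emph{Riemann--Roch tensor} is the element of
$\wedge^aH^1(X,\C)\otimes\wedge^bH^1(X,\C)$ given by
$$
\Theta(X,\omega):=\Delta\cdot(\xi_1\wedge\dots\wedge\xi_a)\otimes
(\omega\wedge f_1\omega\wedge\dots\wedge f_r\omega)\,,
$$
where holomorphic forms are identified with their cohomology classes.
\end{definition}

\begin{lemma}
\label{lem:algebra}
The tensor $\Theta(X,\omega)$ is well defined, non-zero and independent of the chosen bases. For
every $s>0$, with the coordinates $s^{1/p_i}u_i$ for the differential $s\omega$,
\begin{equation}
\label{eq:homogeneity}
\Theta(X,s\omega)=s^{\,b-W}\,\Theta(X,\omega)\,.
\end{equation}
If the basis $\xi_1,\dots,\xi_g$ is Hodge orthonormal, then
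\begin{equation}
\label{eq:periods}
\Big|\det\Big(\int_Xc_k\wedge\xi_l\Big)\Big|=2^{-g/2}\,\Vert\mathbf c\Vert_X\,.
\end{equation}
\end{lemma}

\begin{proof}
The left hand side of \eqref{eq:periods} does not depend on the orthonormal basis $(\xi_l)$, and
both sides transform in the same way under a change of the basis $(c_k)$. We can thus assume
that $(c_k)$ is orthonormal. Since it spans a Lagrangian subspace, the forms
$\xi_l=(c_l+i\ast c_l)/\sqrt2$ are orthonormal and
$\int_Xc_k\wedge\xi_l=i\delta_{kl}/\sqrt2$. This proves \eqref{eq:periods}, and shows that the
denominator of $\Delta$ never vanishes. The numerator does not vanish because $y_1,\dots,y_r$
span the annihilator of the image of $J$.

Any two allowed choices of the bases $(y_k)$ and $(\xi_l)$ differ by block triangular matrices.
The off-diagonal blocks affect none of the factors of $\Theta$. The determinant of each diagonal
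block appears once in the denominator of $\Delta$, and once either in its numerator or in one of
the two exterior products. Adding constants to the functions $f_k$ does not change
$\omega\wedge f_1\omega\wedge\dots\wedge f_r\omega$. Hence $\Theta$ is independent of the bases.

When $\omega$ is replaced by $s\omega$, the $(i,j)$ coordinate of a jet is multiplied by
$s^{-j/p_i}$ and that of a polar vector by $s^{j/p_i}$. Rescale all of $y_1,\dots,y_d$ in the
latter way. The numerator of $\Delta$ is unchanged, $\det(y_1,\dots,y_d)$ is multiplied by
$s^W$, and the second exterior product is multiplied by $s^b$. This proves
\eqref{eq:homogeneity}.
\end{proof}

We now bound the norm of $\Theta$ in terms of the flat geometry. Below, $C$ denotes constants
which depend only on the stratum.

\begin{lemma}
\label{lem:bound}
If $(X,\omega)$ has unit area, then
$$
\Vert\Theta(X,\omega)\Vert_X\ \Vert\mathbf c\Vert_X\leq C\,\epsilon(X)^{-2d}\,.
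$$
\end{lemma}

\begin{proof}
Let $\epsilon:=\epsilon(X)$. The flat balls $B_i=\{|u_i|^{p_i}<\epsilon\}$ are embedded and
disjoint. Integrating $i\,\xi\wedge\bar\xi$ over $B_i$, we find
$$
\Vert\xi\Vert_X^2\geq \frac{2\pi}{j}\,|\xi_{ij}|^2\,\epsilon^{2j/p_i}\,.
$$
Since $j\leq k_i<p_i$ and $\epsilon\leq1$, it follows that
\begin{equation}
\label{eq:J}
\Vert J\Vert\leq C\epsilon^{-1}\,.
\end{equation}

We claim that the Cheeger constant of $X$ is at least $\epsilon$. Let $\Omega\subset X$ be a
region of area at most $1/2$, bounded by disjoint simple closed curves of total length $\ell$.
If $\ell\geq\epsilon$, there is nothing to prove. Otherwise all these curves are contractible,
because every essential closed curve has length at least $\operatorname{sys}(X)$. The flat
metric has non-positive curvature, so the disks that they bound have total area at most
$\ell^2/4\pi<1/2$. The complement of these disks is connected, does not meet $\partial\Omega$
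and has area greater than $1/2$. It is therefore disjoint from $\Omega$, and $\Omega$ has area
at most $\ell^2/4\pi\leq\ell$. The claim follows. By Cheeger's inequality, every smooth function
$h$ with zero mean for the flat area form $dA$ satisfies
\begin{equation}
\label{eq:Poincare}
\int_X|h|^2\,dA\leq4\epsilon^{-2}\int_X|\nabla h|^2\,dA\,.
\end{equation}

Let $f\in H^0(X,D)$ have a polar vector $y$ of norm one, and let $P_i:=\sum_jy_{ij}u_i^{-j}$.
Let $\psi_i:X\to[0,1]$ be a smooth function supported in $B_i$, equal to $1$ on the flat ball of
radius $\epsilon/2$, with $\int_X|\nabla\psi_i|^2dA\leq C$. The function
$$
h:=f-\sum_i\psi_iP_i
$$
is smooth on $X$ and $\bar\partial h=-\sum_iP_i\,\bar\partial\psi_i$. On the support of
$\bar\partial\psi_i$ we have $|P_i|\leq C\epsilon^{-1}$. By Stokes' theorem, $\partial h$ and
$\bar\partial h$ have the same $L^2$ norm, hence
$$
\int_X|\nabla h|^2\,dA\leq C\epsilon^{-2}\,.
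$$
After adding a constant to $f$, we can assume that $h$ has zero mean, so that
$\Vert h\Vert_{L^2(dA)}\leq C\epsilon^{-2}$ by \eqref{eq:Poincare}. Since $j/p_i<1$ for all the
terms of $P_i$, we also have $\Vert\psi_iP_i\Vert_{L^2(dA)}\leq C$. With this choice of the
additive constant,
\begin{equation}
\label{eq:f}
\Vert f\omega\Vert_X\leq C\epsilon^{-2}\,.
\end{equation}

Finally, compute $\Theta$ with orthonormal bases $(y_k)$ and $(\xi_l)$, and with functions
$f_1,\dots,f_r$ which satisfy \eqref{eq:f}. By \eqref{eq:periods} and \eqref{eq:J}, we have
$|\Delta|\,\Vert\mathbf c\Vert_X\leq C\epsilon^{-(d-r)}$. The first exterior product has norm
one and the second has norm at most $C\epsilon^{-2r}$. Since $d+r\leq2d$, the lemma is proved.
\end{proof}

Let now $(X,\omega)$ have unit area. For $\zeta$ in the unit disk $\D$, the closed form
$$
\omega_\zeta:=\omega+\zeta\,\bar\omega
$$
is holomorphic for a complex structure $X_\zeta$ on the same topological surface, and it has
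area $1-|\zeta|^2$. Its periods are holomorphic in $\zeta$, so $(X_\zeta,\omega_\zeta)$ is a
holomorphic family of differentials with zeros of orders $m_1,\dots,m_n$. This family
parametrizes the Teichm\"uller disk of $X$:
\begin{equation}
\label{eq:disk}
g_tr_\theta(X,\omega)=(X_\zeta,\ e^{i\theta}\cosh t\cdot\omega_\zeta)\qquad\text{for }\
\zeta=e^{-2i\theta}\tanh t\,.
\end{equation}
We identify all the spaces $H^1(X_\zeta,\C)$ with $H:=H^1(X,\C)$ and we keep $\mathbf c$ fixed.
The spaces $H^{1,0}(X_\zeta)$ form a holomorphic subbundle of $\D\times H$. Since $\D$ is simply
connected, the coordinates $u_i$ can be chosen to depend holomorphically on $\zeta$, and then so
does the jet map. Its rank is therefore maximal outside a closed discrete set $Z_X\subset\D$. By
\eqref{eq:dimensions}, the dimensions $a$ and $b$ are constant on $\D\setminus Z_X$.

\begin{lemma}
\label{lem:holomorphic}
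The map $\zeta\mapsto\Theta(X_\zeta,\omega_\zeta)$, defined on $\D\setminus Z_X$, extends to a
holomorphic map $\Theta:\D\to\wedge^aH\otimes\wedge^bH$. For
$\zeta=e^{-2i\theta}\tanh t\notin Z_X$,
\begin{equation}
\label{eq:growth}
\Vert\Theta(\zeta)\Vert_{X_\zeta}\leq C\,
\frac{(\cosh t)^{W-b}\ \epsilon(g_tr_\theta X)^{-2d}}{\Vert\mathbf c\Vert_{X_\zeta}}\,.
\end{equation}
\end{lemma}

\begin{proof}
The spaces $H^0(X_\zeta,K-D)$ and
$$
H^0(X_\zeta,D)\,\omega_\zeta=H^0\big(X_\zeta,K-(\operatorname{div}\omega_\zeta-D)\big)
$$
are kernels of holomorphic jet maps, and they have constant dimension on $\D\setminus Z_X$.
Hence they form holomorphic subbundles there. Near any point of $\D\setminus Z_X$, all the bases
in the definition of $\Theta$ can thus be chosen to depend holomorphically on $\zeta$, so
$\Theta$ is holomorphic on $\D\setminus Z_X$.

Estimate \eqref{eq:growth} follows from \eqref{eq:homogeneity} with $s=\cosh t$ and from
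Lemma~\ref{lem:bound}, applied to the unit area differential $\cosh t\cdot\omega_\zeta$. It
shows that $\Theta$ is bounded near each point of $Z_X$, so these singularities are removable.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
The maximal rank of the jet map on the Teichm\"uller disk of $X$ is an $\SL$-invariant
measurable function of $X$, hence it is constant almost everywhere. The set of surfaces $X$ such
that $0\in Z_X$ meets every $\SL$-orbit in a set of Haar measure zero. By invariance and
Fubini's theorem it is $\mu$-null. This proves that $a$ and $b$ are constant almost everywhere.

Let $X$ be such that $0\notin Z_X$. Since $\Theta$ is holomorphic, the logarithm of its norm
with respect to the \emph{fixed} Hermitian product of $X$ is subharmonic on $\D$. Writing
$\zeta=e^{-2i\theta}\tanh t$, we have for all $t>0$
$$
\log\Vert\Theta(0)\Vert_X\leq\frac1{2\pi}\int_0^{2\pi}\log\Vert\Theta(\zeta)\Vert_X\,d\theta\,.
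$$
By \eqref{eq:disk} and by the definition of the cocycle,
$$
\Vert\Theta(\zeta)\Vert_X\leq\Vert\wedge^aA_t(r_\theta X)^{-1}\Vert\,
\Vert\wedge^bA_t(r_\theta X)^{-1}\Vert\,\Vert\Theta(\zeta)\Vert_{X_\zeta}\,.
$$
Together with \eqref{eq:growth}, these inequalities give
\begin{equation}
\label{eq:Jensen}
\log\big(C^{-1}\Vert\Theta(0)\Vert_X\Vert\mathbf c\Vert_X\big)\leq R_t(X)\,,
\end{equation}
where
\begin{align*}
R_t(X):={}&(W-b)\log\cosh t-L_t(X)
-\frac{d}{\pi}\int_0^{2\pi}\log\epsilon(g_tr_\theta X)\,d\theta\\
&+\frac1{2\pi}\int_0^{2\pi}\log\Big(\Vert\wedge^aA_t(r_\theta X)^{-1}\Vert\,
\Vert\wedge^bA_t(r_\theta X)^{-1}\Vert\Big)\,d\theta\,.
\end{align*}
Since $\Theta(0)\neq0$, the left hand side of \eqref{eq:Jensen} is finite. It does not depend on
$t$, so $\liminf_{t\to+\infty}R_t(X)/t\geq0$ for $\mu$-almost every $X$.

The functions $R_t/t$ are uniformly bounded below, because $\epsilon\leq1$ and
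$\Vert A_t^{\pm1}\Vert\leq e^t$. Fatou's lemma therefore applies. By the invariance of $\mu$, by
Lemma~\ref{lem:KF} and by \eqref{eq:Oseledec} and \eqref{eq:integrable}, we conclude that
$$
0\leq\liminf_{t\to+\infty}\frac1t\int R_t\,d\mu=W-b-S_g+S_a+S_b\,.
$$
This is inequality \eqref{eq:RR}.
\end{proof}

It remains to choose the divisor. For $\sigma\in[0,1/2]$, let $D_\sigma$ be the admissible
divisor with $k_i:=\lfloor\sigma p_i\rfloor$. Let $d_\sigma$ be its degree and $W_\sigma$ its
weight.

\begin{lemma}
\label{lem:numerical}
For every $\sigma\in[0,1/2]$,
\begin{equation}
\label{eq:num1}
\sigma(g-1-d_\sigma)+W_\sigma\leq\frac{\sigma(1-\sigma)}2\sum_{i=1}^np_i\,.
\end{equation}
For $\sigma=1/5$, we have in addition
\begin{equation}
\label{eq:num2}
\frac{g-1-d_{1/5}}5+W_{1/5}\leq\kappa\qquad\text{and}\qquad d_{1/5}\leq\frac{g-1}2\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $g-1=\sum(p_i-1)/2$, a zero with $p_i=p$ and $k_i=k$ contributes to the left hand side of
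\eqref{eq:num1} the amount
$$
e:=\sigma\Big(\frac{p-1}2-k\Big)+\frac{k(k+1)}{2p}
=\frac{\sigma(1-\sigma)}2\,p+\frac{(k+\frac12-\sigma p)^2-\frac14}{2p}\,.
$$
The last term is non-positive for $k=\lfloor\sigma p\rfloor$, which proves \eqref{eq:num1}.

Let $\sigma=1/5$. If $p\geq5$, then $e\leq2p/25\leq(p-1/p)/12$. If $p\leq4$, then $k=0$ and
$e=(p-1)/10\leq(p-1/p)/12$. Summing over the zeros gives the first inequality in
\eqref{eq:num2}. The second follows from $4\lfloor p/5\rfloor\leq p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda:=\lambda_2^\mu$, and let $D$ be any admissible divisor. By \eqref{eq:dimensions},
\begin{equation}
\label{eq:ab}
a+b=(g-1-d)+2b\,.
\end{equation}
We have $S_k\leq1+(k-1)\lambda$ for all $k$. If $\lambda\leq1/2$, it follows that
$$
S_a+S_b\leq2+(g-1-d)\lambda+2(b-1)\lambda\leq1+b+(g-1-d)\lambda\,.
$$
When this is combined with Theorem~\ref{thm:RR}, the unknown dimension $b$ cancels. Since
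$S_g\geq\kappa$ by \eqref{eq:EKZ}, we obtain
\begin{equation}
\label{eq:master}
\kappa\leq1+(g-1-d)\lambda+W\qquad\text{whenever }\lambda\leq1/2\,.
\end{equation}
We can assume that $\lambda<1/5$. Take $D=D_{1/5}$. By \eqref{eq:master} and \eqref{eq:num2},
$$
\kappa\leq1+\kappa-\Big(\frac15-\lambda\Big)(g-1-d)
\leq1+\kappa-\Big(\frac15-\lambda\Big)\frac{g-1}2\,,
$$
which proves the first statement.

For the second, let $\nu$ be the number of exponents greater than $\sigma$, so that
$S_k\leq\sigma k+\nu$ for all $k$. Take again $D=D_{1/5}$. By Theorem~\ref{thm:RR} and
\eqref{eq:ab},
$$
\kappa+b-W\leq\sigma(g-1-d)+2\sigma b+2\nu\,.
$$
Since $2\sigma b\leq b$, it follows from \eqref{eq:num2} that
$2\nu\geq(1/5-\sigma)(g-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\lambda:=\lambda^\mu_2\leq1/2$ and take $D=D_\lambda$. By \eqref{eq:master} and
\eqref{eq:num1},
$$
\frac1{12}\sum_{i=1}^n\Big(p_i-\frac1{p_i}\Big)\leq1+\frac{\lambda(1-\lambda)}2\sum_{i=1}^np_i\,.
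$$
The stated inequality follows, since $\sum1/p_i\leq n/2$ and $\sum p_i\geq2g-2$. The smaller
root of the equation $\lambda(1-\lambda)=1/6$ is $(3-\sqrt3)/6$.
\end{proof}

\begin{remark}
\label{rem:limit}
On the strata $\cH(4,\dots,4)$, the best asymptotic bound given by \eqref{eq:master} is exactly
$1/5$, and it is reached both for $k_i=0$ and for $k_i=1$. Closing the gap in
Corollary~\ref{cor:constants} therefore requires a further idea.
\end{remark}

\section{Cyclic covers of tori}
\label{sec:examples}

Fix $p\in\{2,3\}$ and an integer $M\geq1$, and let $N:=p^2M$. Let $T$ be a flat torus of unit
area with two distinct labeled points $P$ and $Q$. Let $\delta$ be a small positively oriented
loop around $P$. We consider the surjective homomorphisms
$$
\phi:H_1(T\setminus\{P,Q\},\Z)\to\Z/N\qquad\text{such that}\quad\phi(\delta)=N/p\,.
$$
Let $\alpha,\beta$ be simple closed curves in $T\setminus\{P,Q\}$ which cross once. Every prime
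factor of $N$ divides $N/p$. Hence $\phi\mapsto(\phi(\alpha),\phi(\beta))$ is a bijection from
the set of these homomorphisms onto the set of pairs which generate $\Z/N$.

Each $\phi$ defines a connected cyclic cover $X\to T$ of degree $N$. It has $N/p$ ramification
points of index $p$ over each of $P$ and $Q$. The pull-back of the translation structure,
rescaled to unit area, has $2N/p$ zeros of order $p-1$. Thus
\begin{equation}
\label{eq:genus}
g-1=N-\frac Np=p(p-1)M\,,\qquad\kappa=\frac{p+1}{6p}\,(g-1)\,.
\end{equation}

Let $\cN_N$ be the space of all quadruples $(T,P,Q,\phi)$. Let $G:=\SL\ltimes\R^2$ and
$G_\Z:=\operatorname{SL}(2,\Z)\ltimes\Z^2$. The space of triples $(T,P,Q)$ is an open subset of
full measure of $G/G_\Z$, and the monodromy on $H_1(T\setminus\{P,Q\},\Z)$ factors through
$G_\Z$. The Dehn twists along $\alpha$ and $\beta$ generate an action of
$\operatorname{SL}(2,\Z)$ on the generating pairs of $\Z/N$, and this action is transitive.
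Therefore $\cN_N$ is an open subset of full measure of $G/\Gamma$, for a subgroup
$\Gamma<G_\Z$ of finite index. The Haar probability measure on $G/\Gamma$ is ergodic for $\SL$,
by the Mautner phenomenon. Its image under the map $(T,P,Q,\phi)\mapsto X$ is an
$\SL$-invariant ergodic probability measure $\mu_N$ on the stratum $\cH(p-1,\dots,p-1)$.

\begin{lemma}
\label{lem:carea}
We have $\carea(\mu_N)=3/\pi^2$.
\end{lemma}

\begin{proof}
Consider a cylinder of $(T,P,Q)$ with area $A$, circumference $w$ and core curve $\gamma$. Let
$o$ be the order of $\phi(\gamma)$ in $\Z/N$. The preimage of the cylinder in the unit area
surface $X$ is a union of cylinders of total area $A$ and of circumference $wo/\sqrt N$. Every
cylinder of $X$ arises in this way.

Conditionally on $(T,P,Q)$, the homomorphism $\phi$ is uniformly distributed. Since $\gamma$ can
be taken as the curve $\alpha$ above, $\phi(\gamma)$ is distributed as the first entry of a
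uniform generating pair of $\Z/N$, whatever the cylinder. Marked points do not change the total
area of the cylinders of a given circumference on $T$. It follows that
$$
\carea(\mu_N)=\frac3{\pi^2}\ \mathbb E\Big[\frac N{o^2}\Big]\,.
$$
The same computation, with the same distribution of $o$, applies to the \emph{unramified} cover
of a Haar random torus given by a uniform surjection $H_1(T,\Z)\to\Z/N$. That cover is a torus
whose law is $\SL$-invariant, so it is again Haar random and its Siegel--Veech constant is
$3/\pi^2$. Hence $\mathbb E[N/o^2]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By \eqref{eq:EKZ}, \eqref{eq:genus} and Lemma~\ref{lem:carea}, the mean of the exponents
$\lambda_2,\dots,\lambda_g$ of $\mu_N$ is $(p+1)/(6p)$. We prove by induction on $M$ that they
are all equal to this number.

Over $\cN_N$ the cocycle preserves the decomposition $H^1(X,\C)=\bigoplus_\chi H_\chi$ according
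to the characters of $\Z/N$. If $\chi(N/p)=1$, then $H_\chi$ is the cohomology of a rank one
local system on the closed torus. It vanishes unless $\chi$ is trivial, in which case it carries
the exponents $\pm1$.

Call $\chi$ \emph{ramified} if $\chi(N/p)\neq1$. There are $N-N/p=g-1$ ramified characters. For
each of them the local monodromies at $P$ and $Q$ are non-trivial and inverse to each other. By
the Chevalley--Weil formula, both $H_\chi\cap H^{1,0}$ and $H_\chi\cap H^{0,1}$ are lines. The
cocycle on $H_\chi$ thus preserves a Hermitian form of signature $(1,1)$, and its exponents are
$\pm\lambda(\chi)$ for some $\lambda(\chi)\geq0$. The numbers $\lambda(\chi)$, for $\chi$
ramified, are the exponents $\lambda_2,\dots,\lambda_g$.

Suppose that a ramified character $\chi$ has order $N'<N$. Then $N/N'$ is prime to $p$, so
$N'=p^2M'$ with $M'<M$. Since $p\in\{2,3\}$, we have $N/p\equiv\pm N'/p$ modulo $N'$. Reduction
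of $\pm\phi$ modulo $N'$ therefore defines an equivariant finite covering
$\cN_N\to\cN_{N'}$, and $H_\chi$ is the pull-back of a ramified eigenspace over $\cN_{N'}$. By
the induction hypothesis, $\lambda(\chi)=(p+1)/(6p)$. For $M=1$ there are no such characters.

It remains to consider the characters of order $N$. For any unit $u\in(\Z/N)^\times$ with
$u\equiv1\pmod p$, the map $\phi\mapsto u\phi$ is a measure preserving automorphism of $\cN_N$
which commutes with $\SL$. It leaves the surface $X$ unchanged and relabels its deck
transformations, hence $\lambda(\chi^u)=\lambda(\chi)$. By complex conjugation,
$\lambda(\chi^{-1})=\lambda(\chi)$. Every unit is congruent to $\pm1$ modulo $p$, so all the
characters of order $N$ have the same exponent. Since the mean over all ramified characters is
$(p+1)/(6p)$, that exponent is also $(p+1)/(6p)$. The induction is complete.

For $p=3$ we obtain $g=6M+1$ and the exponent $2/9$. For $p=2$ we obtain $g=2M+1$ and the
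exponent $1/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constants}]
The upper bounds follow from Theorem~\ref{thm:examples}, and the lower bound $1/5$ from
Theorem~\ref{thm:main}. If all zeros are simple, then $\kappa=(g-1)/4$. If they all have order
at most two, then $\kappa\geq2(g-1)/9$. In both cases the matching lower bound follows from the
inequality $1+(g-1)\lambda_2^\mu\geq S_g\geq\kappa$.
\end{proof}

\end{document}
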